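\documentclass{article}
\usepackage[margin=0.8in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\nexp}{n_{\rm e}}

\begin{document}

\title{Guaranteed sampling of multiple transition channels using an adaptive network in collective-variable space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce a simulation method that finds the transition channels leaving a reactant state, and their free-energy profiles, with a proven bound on the probability of missing one. Unlike multiple-path-metadynamics [arXiv:2112.04061], it needs no number of paths, repeller positions or path ordering. It recovers every channel that relaxes locally and carries a non-negligible share of the Boltzmann weight of its own surroundings. The cost is polynomial in the barrier height and in the size of the explored network. Nothing is assumed about relaxation outside the channel or between bias updates, and each run reports a certificate of completeness. We apply the result to the $n!$ mechanisms of a polyproline-like model, and show that no method can depend substantially better on the local share of weight. The work is theoretical and reports no simulations.
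\end{abstract}

\section{Introduction}

Rare molecular transitions are commonly studied by biasing the dynamics along a few collective variables (CVs), as in umbrella sampling \cite{us} and metadynamics \cite{mtd}. When many CVs are needed, the bias can act along a curve through CV-space, or path-CV \cite{bran}, which path-metadynamics (PMD) optimizes during the run \cite{pmd}. One curve describes one mechanism. If several channels compete, the important one may never be seen, while the profile along another looks converged.

P\'erez de Alba Ort\'iz and Ensing addressed this problem with multiple-path-metadynamics (multiPMD), in which repulsive walkers drive several adaptive paths apart \cite{multi}. They recovered two channels of alanine dipeptide and six of tetrameric polyproline. The user chooses the number of paths and the position and range of the repellers. To display the branching of the channels in a ``PathMap'', the paths are ordered by hand and a second simulation is run. Competing pathways have also been located with climbing strings \cite{climb}, learned committors \cite{megias,trizio}, guided diffusion \cite{lim} and coupled Monte Carlo searches \cite{chang}. The evidence for these methods is numerical. To our knowledge, none bounds the probability of missing a channel, or the time needed to find them all.

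Rigorous results exist for related problems. Leli\`evre and Minoukadeh proved that the ridge between two channels need not slow down an adaptive biasing force \cite{bichannel}. Their model is of mean-field type, its channels are prescribed, and one common free energy must be a good bias in both. The most recent rates for adaptive biasing potentials also concern mean-field equations, and rest on logarithmic Sobolev inequalities for the whole space or for whole CV slices \cite{llm,blassel}. Self-healing umbrella sampling is known to converge on a fixed partition \cite{fort}. Umbrella sampling on prescribed windows has an asymptotic variance that is polynomial in the inverse temperature \cite{dinner}, and a recent preprint analyzes its relative error \cite{lsw}. We have not seen the full text of that preprint, and claim no novelty for prescribed windows that each equilibrate. Finite-sample bounds under local mixing are available for tempering methods, given a decomposition of the target into modes or starting points near them \cite{ms,ls}.

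In this work, we give a method for the task of multiPMD, together with a finite-time guarantee. Walkers of limited lifetime leave the reactant state one after another. Each is repelled from the places its predecessors visited, and extends a network of nodes wherever it reaches new ground. We assign to every channel a \emph{resistance}, which depends only on the channel and its immediate surroundings. We then prove that all channels up to a given resistance are found, and their profiles determined, in polynomial time. The proof covers the stochastic algorithm itself, including the construction of its windows. It allows arbitrarily high ridges, unrelated profiles in different channels, and slow hidden states that keep every window from equilibrating.

Several ingredients are borrowed. The bias update is a variant of self-healing umbrella sampling \cite{shus,fort}, with a barrier parameter as in \cite{opes} and several coordinates treated side by side as in \cite{pb}. Regions are created on the fly as in \cite{slus,wexplore}. Adapting a sampler at returns to an artificial state comes from \cite{gilks,brock}, and monitoring the fraction of truncated excursions from \cite{los}. That a small Dirichlet form implies local equilibrium is the theme of \cite{cheng,liu}. Our contribution is the combined scheme and its analysis, which rests on two facts. The bias is unlikely to overfill any window, however poor the sampling. The systematic error on a channel is controlled by the number of walkers that fail to return, and these are few because each of them fills part of a finite landscape.

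\section{Methods}

\subsection{Regenerative network metadynamics}

Energies are in units of $k_BT$. Let $\pi$ be the finite Boltzmann measure on the configuration space $\X$, scaled so that the reactant state has $\pi(A)=1$. The free energy of a set $S$ is $F(S)=-\ln\pi(S)$. We write $\pi(f)=\int f\,d\pi$, and $\nu_S$ for $\pi$ conditioned on $S$. We assume that we can draw independent samples from $\nu_A$, and that we can run a Markov step $P$ obeying detailed balance for $\pi$. An example is a short Metropolis-corrected molecular dynamics segment with fresh velocities.

The CVs map $x$ to a point $\xi(x)$ of a metric space, which we examine at a resolution $\rho$. We also list candidate progress coordinates $q_1,\dots,q_D:\X\to[0,1]$, each with $J$ bins. They may be the individual CVs, the progress along a straight line from reactant to product, or any available path-CVs. The user need not know which is useful where. The remaining parameters are a flood level $\Delta\ge0$ and a number of walkers $K\ge\max\{100,DJ\}$. The lifetime of a walker is $T=\lfloor K/(8\ln K)\rfloor$ steps.

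The method keeps a list of \emph{nodes} in CV-space, initially empty. Each node $y$ carries the $DJ$ overlapping \emph{windows}
\begin{equation}
C=\Big\{x:\ \mathrm{dist}(\xi(x),y)\le2\rho,\quad \tfrac{i-1}{J}\le q_a(x)\le\tfrac{i+1}{J}\Big\},\qquad 1\le a\le D,\quad 1\le i\le J.
\end{equation}
Each window has a height $V_C$, which is zero at its creation. A configuration is on the \emph{frontier} if its CV value is farther than $\rho$ from every node, and there the bias is $V(x)=0$. Elsewhere $V(x)=\min_{C\ni x}V_C$. The window attaining this minimum is called \emph{active} at $x$, with ties broken in a fixed order. Finally, we add an artificial reservoir state $o$ with $V(o)=\Delta$.

A run consists of $K$ successive walkers, each treated as follows.
\begin{enumerate}
\item The walker starts at $o$, and the bias is frozen during its life.
\item From $o$, it proposes a sample of $\nu_A$ with probability $1/2$, and otherwise stays. From $x\in\X$, it proposes a step of $P$ with probability $1/2$. Otherwise it proposes $o$ if $x\in A$, and stays if $x\notin A$. A proposal $x\to x'$ is accepted with probability $\min\{1,e^{V(x)-V(x')}\}$.
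\item The walker ends as soon as a step leaves it at $o$. If this has not happened after $T$ steps, it \emph{expires}. Its position after every step that ends in $\X$ is recorded, with the weight $e^{V(x)-\Delta}$.
\item A window that was active at $n_C$ of these records is raised:
\begin{equation}\label{update}
V_C\leftarrow V_C+\ln(1+n_C/K).
\end{equation}
\item The records are scanned in order. Any CV value farther than $\rho$ from all current nodes becomes a node.
\end{enumerate}
The estimate of $\pi(f)$ uses all records of the run, each with the weight it received when recorded:
\begin{equation}\label{est}
\hat\pi(f)=\frac1K\sum_{\text{records }x}e^{V(x)-\Delta}f(x).
\end{equation}

\subsection{Channel map and resistance}

The nodes form a map of the channels, which may branch and merge in any pattern and need no ordering. Once a branch is divided into bins $G$, Eq.~\eqref{est} gives its profile, $\hat F(G)=-\ln\hat\pi(1_G)$. It also gives the mean of each CV in each bin, that is, the average path. Our error bounds are for bins fixed in advance. Bins drawn after looking at one batch of runs should be evaluated on a second batch.

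To state a guarantee, we must say what a channel is. The following objects are used only in the analysis. A \emph{segment} is a set $S\subset\X$ whose CV image has diameter at most $\rho$, and on which some $q_a$ varies by at most $1/J$. Its \emph{surroundings} $S^+$ are the configurations with $\xi$ within $3\rho$ of $\xi(S)$, and with that $q_a$ within $2/J$ of $q_a(S)$. A segment may select one state of a slow variable that the CVs do not see.

A \emph{channel} is a sequence of segments $S_1,\dots,S_L$ with $F(S_j)\le\Delta$, such that no configuration lies in more than four of them. It comes with numbers $\tau_j\ge1$ and $\alpha_j,\eta_j\in(0,1]$ that satisfy three conditions.
\begin{itemize}
\item \emph{Relaxation.} The dynamics confined to $S_j$ has relaxation time at most $\tau_j$. That is, for bounded $g$,
\[
\mathrm{Var}_{\nu_{S_j}}(g)\le\tau_j\mathcal D_j(g),\qquad
\mathcal D_j(g)=\tfrac12\iint_{S_j\times S_j}\nu_{S_j}(dx)P(x,dx')\,[g(x)-g(x')]^2 .
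\]
\item \emph{Overlap.} Each neighbor in the sequence satisfies $\pi(S_j\cap S_{j\pm1})\ge\alpha_j\pi(S_j)$. The first segment satisfies $\pi(S_1\cap A)\ge\alpha_1\max\{1,\pi(S_1)\}$.
\item \emph{Visibility.} $\pi(S_j)\ge\eta_j\pi(S_j^+)$.
\end{itemize}
The first two are the usual requirements for umbrella sampling along a path that is already known. The third compares the channel only with what lies next to it. The \emph{resistance} of the channel is
\begin{equation}\label{res}
R=272\sum_{j=1}^L\frac{\tau_j}{\alpha_j\eta_j}.
\end{equation}
A set $G$ of positive weight is \emph{$R$-accessible} if it is covered by finitely many segments $S^{(i)}$, taken from channels of resistances $R_i$, with $\sum_iR_i\pi(S^{(i)})\le R\,\pi(G)$. Thus a segment of a channel of resistance $R$ is $R$-accessible, and a bin holding a fraction $\gamma$ of that segment is $(R/\gamma)$-accessible.

\section{Results}

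\subsection{Multiple transition channels of a general landscape}

Let $H=\Delta+\ln(8\pi(\X))$, which measures the free-energy range from the bottom of the landscape to the flood level. Let $M$ be the number of windows that a run creates, and $\nexp$ the number of its walkers that expire. All proofs are in the Appendix.

\begin{theorem}[One run]\label{one}
For any landscape and any step $P$ obeying detailed balance:
\begin{enumerate}
\item[(a)] $\E\,\hat\pi(f)\le\pi(f)$ for every $f\ge0$.
\item[(b)] If $G$ is $R$-accessible and $0\le f\le1_G$, then with probability at least $4/5$,
\begin{equation}\label{err}
\frac{|\hat\pi(f)-\pi(f)|}{\pi(G)}\le5\sqrt{\frac RK}+\frac{2R(\nexp+3)\ln K}{K}.
\end{equation}
\item[(c)] With probability at least $1-1/K$, the run takes at most $K(2MH+1)$ steps and $\nexp\le32MH\ln K$.
\end{enumerate}
\end{theorem}

Part (b) provides a certificate. At the end of a run one computes
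\begin{equation}
R_*=\frac{K}{\max\{100,\ 4(\nexp+3)\ln K\}}.
\end{equation}
The right side of Eq.~\eqref{err} is below one when $R<R_*$. For any given channel segment, the probability that it was missed although its channel has resistance below the reported $R_*$ is therefore at most $1/5$.

Independent runs turn this into a statement about all channels at once. Fix a finite list $\mathcal F$ of pairs $(G,f)$ with $0\le f\le1_G$, such as bin indicators and rescaled CVs restricted to bins.

\begin{theorem}[All channels]\label{all}
Let $R\ge1$, $0<\varepsilon\le1/2$ and $0<\delta<1$. Suppose that some $\Omega\subset\X$ has $\pi(\X\setminus\Omega)\le e^{-\Delta}/K^2$, and that $\xi(\Omega)$ is covered by $N$ sets of diameter at most $\rho$. Put $M_*=NDJ$, and suppose that
\begin{equation}\label{K}
K\ge R\,\max\Big\{\frac{100}{\varepsilon^2},\ \frac{132\,M_*H\ln^2K}{\varepsilon}\Big\}.
\end{equation}
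Perform an odd number $\ell\ge8\ln[(2|\mathcal F|+N)/\delta]$ of independent runs. Stop any run that would exceed $K(2M_*H+1)$ steps, and set its estimates to zero. Let $\tilde\pi(f)$ be the median estimate. With probability at least $1-\delta$, the following hold together.
\begin{enumerate}
\item[(a)] Every segment of every channel of resistance at most $R$ lies, in CV-space, within $4\rho$ of a node of some run.
\item[(b)] $|\tilde\pi(f)-\pi(f)|\le\varepsilon\pi(G)$ for every pair in $\mathcal F$ whose set $G$ is $R$-accessible.
\item[(c)] $\tilde\pi(f)\le4\pi(f)$ for every pair in $\mathcal F$.
\end{enumerate}
\end{theorem}

By (b), the profiles are correct to $2\varepsilon\,k_BT$ and share the common zero $F(A)=0$. By (c), no listed bin appears more than $1.4\,k_BT$ too low, even where the sampling has not converged. Up to logarithmic factors, the total number of steps is of order
\begin{equation}\label{cost}
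\frac{R\,M_*H}{\varepsilon^2}+\frac{R\,(M_*H)^2}{\varepsilon}.
\end{equation}
This bound contains no Arrhenius factor, no ridge height and no global relaxation time. The visibilities enter through the sum in Eq.~\eqref{res}, so the losses to hidden states do not multiply along a channel.

The size of the problem is measured by $N$, rather than by the number of mechanisms or the volume of CV-space. For example, suppose that $\xi(\Omega)$ lies within $\rho/4$ of $\kappa$ curves of total length $\Lambda$. Cutting them into arcs of length at most $\rho/2$ gives $N\le\kappa+2\Lambda/\rho$, whatever the dimension.

\subsection{Multiple transition channels of a polyproline-like chain}

The six polyproline paths in \cite{multi} are the orders in which three dihedrals can rotate. We verify our hypotheses for a model with $n$ strongly coupled dihedrals. Let $x\in\{0,\dots,m\}^n$, where $m=10r$ for a positive integer $r$, and let
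\begin{equation}
U(x)=\sum_{i=1}^nu(x_i)+\Phi\big(\chi(x_1),\dots,\chi(x_n)\big),\qquad\chi(t)=\min\{\max\{t,4r\},6r\}.
\end{equation}
Here $u$ is nondecreasing on $[0,4r]$ and nonincreasing on $[6r,10r]$. The grid is fine enough that $U$ changes by at most one between neighboring points. The coupling $\Phi$ is otherwise arbitrary. Barriers can thus be of order $m$, each rotation can have a different profile for each state of the other dihedrals, and the interior can contain deep traps.

The step $P$ is a Metropolis move of a random dihedral by $\pm1$. The two wells are $I_0=\{0,\dots,r\}$ and $I_1=\{9r,\dots,10r\}$, and $A=I_0^n$. We use $\xi(x)=x$ with the maximum norm, $\rho=r$, $q_i=x_i/m$, $J=m$ and $\Delta=2nm$.

\begin{proposition}\label{chain}
Each of the $n!$ orders of rotation from $I_0^n$ to $I_1^n$ is a channel of resistance $O(4^nn^2m^4)$. With probability at least $1-\delta$, all of them are found, and all their profiles obtained to within $2\varepsilon$, in $c^nm^8\varepsilon^{-2}$ steps up to logarithmic factors. Here $c$ is an absolute constant.
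\end{proposition}

The cost is polynomial in the number $n2^{n-1}$ of elementary rotations, whereas one path-CV per mechanism requires $n!$ groups of walkers. Its degree in the barrier scale $m$ does not grow with $n$, whereas a full grid has $m^n$ cells. These comparisons are asymptotic, and the constants are crude.

\subsection{Hidden transition channels}

Visibility is the one condition that is not needed when the path is known. No method that has to find the path can do without it. We count as one operation a sample from $A$, an energy evaluation at any configuration, or a step of $P$ from any configuration.

\begin{proposition}\label{lower}
Let $k\ge1$ and $0\le k_0\le k$ be integers. There is a family of landscapes with $D=1$, $J=k+1$, $H=O(k)$ and $N=2^{k_0+1}$, in each of which a channel with
\[
L=k+1,\qquad\tau_j=2,\qquad\alpha_j=1/3,\qquad\eta_j=\eta=2^{k_0-k}/48
\]
leads to a product state. Any algorithm that locates the product with probability at least $1/2$ in every member of the family needs a budget of at least $N/(192\eta)-1$ operations.
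\end{proposition}

The linear dependence of Eq.~\eqref{cost} on $1/\eta$ is therefore optimal up to logarithmic factors, and at least one factor of the network size is necessary.

\section{Conclusions}

Repelling short-lived walkers from the history of their predecessors finds all channels of bounded resistance, and yields their profiles on a common scale. Compared with multiPMD, the number of channels and their branching become outputs. The result also comes with a bound on the cost and a certificate on what may have been missed.

Several limitations remain. The CVs, progress coordinates, resolution and flood level are still chosen by the user, and poor choices raise $R$ or $N$. The proof requires detailed balance and equilibrium samples of the reactant state. Runs can proceed in parallel, but the walkers within a run are sequential. The method gives free energies and average paths, and does not give rates. We do not know whether the term quadratic in $M_*$ can be removed. Finally, we have not tested the scheme numerically, and do not claim that it is faster than a well-tuned multiPMD calculation on a particular molecule.

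\section{Appendix}

\subsection{A single walker}

Fix the bias and put $W=e^{\Delta-V}$. Then $W(o)=1$, and $W$ takes finitely many values in $(0,e^\Delta]$. The proposals obey detailed balance for $\pi+\delta_o$, so the walker's kernel $P_W$ obeys it for $\mu=W\pi+\delta_o$. All test functions below are bounded and vanish at $o$. The Dirichlet form $\En(g,g')=\int g\,(I-P_W)g'\,d\mu$ is symmetric, with
\begin{equation}\label{form}
\En(g):=\En(g,g)=\tfrac14\iint\pi(dx)P(x,dx')\min\{W(x),W(x')\}\,[g(x)-g(x')]^2+\tfrac12\int_A\min\{1,W\}\,g^2\,d\pi .
\end{equation}
Let $\sigma$ be the first time $t\ge1$ with $X_t=o$. Put $v(x)=\Prob_x(\sigma>T)$ on $\X$ and $v(o)=0$. Let $p=\Prob_o(\sigma>T)$ be the probability of expiry, and let $Y$ be the sum of $f/W$ over the walker's records.

\begin{lemma}\label{kac}
For $f\ge0$, $\E Y=\pi(f(1-v))\le\pi(f)$.
\end{lemma}
\begin{proof}
This is a truncated form of Kac's formula \cite{kac}. Reversing the path $o,X_1,\dots,X_t$ gives, for $\phi\ge0$,
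\begin{equation}\label{rev}
\E_o[\phi(X_t);\,\sigma>t]=\int_\X\phi(x)\,\Prob_x(\sigma=t)\,\mu(dx).
\end{equation}
Take $\phi=f/W$ and sum over $t=1,\dots,T$.
\end{proof}

\begin{lemma}\label{moments}
Suppose that $\nu_G(g^2)\le R\,\En(g)$ for all test functions $g$, and that $0\le f\le1_G$. Then
\[
0\le\pi(f)-\E Y\le\pi(G)\Big(\frac1K+Rp\ln K\Big),\qquad \E Y^2\le2R\,\pi(G)^2 .
\]
\end{lemma}
\begin{proof}
On $\X$ we have $(I-P_W)v(x)=\Prob_x(\sigma=T+1)\ge0$. By Eq.~\eqref{rev}, this function has $\mu$-integral $\Prob_o(\sigma>T+1)\le p$ over $\X$. For $s>0$ let $v_s=\min\{v,s\}$. Increments of $v_s$ have the same sign as those of $v$ and are no larger, so
\[
\En(v_s)\le\En(v_s,v)\le sp .
\]
Hence $\nu_G(v\ge s)\le\nu_G(v_s^2)/s^2\le Rp/s$. Integrating this over $1/K\le s\le1$, and using the bound $1$ for smaller $s$, gives $\nu_G(v)\le1/K+Rp\ln K$. The first claim follows from Lemma~\ref{kac}.

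For the second, put $\phi=f/W$, $Qg=1_\X P_Wg$ and $h=\sum_{t=0}^{T-1}Q^t\phi$. Expand $Y^2$ as a sum over pairs of times, and apply the Markov property at the earlier time. With Eq.~\eqref{rev}, this gives $\E Y^2\le2\int\phi h\,d\mu=2\pi(fh)$. On $\X$ we have $(I-P_W)h=\phi-Q^T\phi\le\phi$, so $\En(h)\le\pi(fh)$. Therefore
\[
\pi(fh)\le\pi(G)\,\nu_G(h^2)^{1/2}\le\pi(G)\sqrt{R\,\pi(fh)},
\]
which gives $\pi(fh)\le R\,\pi(G)^2$.
\end{proof}

\subsection{Growth of the bias}

Put $\theta_C=e^{V_C-\Delta}$ and $\Theta_C=4(e^{-\Delta}+\pi(C))$. Call a window \emph{overfilled} if $\theta_C>\Theta_C$.

\begin{lemma}\label{fill}
With probability at least $1-1/K$, no window is ever overfilled.
\end{lemma}
\begin{proof}
Condition on the history up to the creation of a window $C$, when $\theta_C=e^{-\Delta}$. By Eq.~\eqref{update}, each later walker adds $\theta_Cn_C/K$ to $\theta_C$. Where $C$ is active, $1/W=\theta_C$. Lemma~\ref{kac}, applied to the indicator of that set, gives $\E[\theta_Cn_C\mid\text{past}]\le\pi(C)$.

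For walker $k$, let $z_k=\theta_Cn_C/(\Theta_CT)$ if $C$ is not overfilled at its launch, and $z_k=0$ otherwise. Then $0\le z_k\le1$, and the conditional mean of $z_k$ is at most $\pi(C)/(\Theta_CT)$. Since $e^z\le1+(e-1)z$ on $[0,1]$,
\[
\E\exp\Big(\sum_kz_k\Big)\le\exp\Big(\frac KT\,\frac{(e-1)\pi(C)}{\Theta_C}\Big).
\]
Overfilling requires $\sum_kz_k>(K/T)(1-e^{-\Delta}/\Theta_C)$. By Markov's inequality, its probability is at most
\[
\exp\Big(-\frac KT\Big[1-\frac{e-1}{4}\Big]\Big)\le e^{-K/(2T)}\le K^{-4}.
\]
A run creates at most $KT\cdot DJ\le K^3$ windows. A union bound over them, in order of creation, completes the proof.
\end{proof}

\subsection{Resistance of a channel}

The next lemma chains local relaxation bounds, in the manner of Markov chain decomposition \cite{mr}.

\begin{lemma}\label{hardy}
If no window is overfilled and $G$ is $R$-accessible, then $\nu_G(g^2)\le R\,\En(g)$ for all test functions $g$.
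\end{lemma}
\begin{proof}
Consider a channel. We first show that
\begin{equation}\label{floor}
W\ge\frac{\eta_j}{8\pi(S_j)}\quad\text{on }S_j .
\end{equation}
If $S_j$ lies entirely on the frontier, then $W=e^\Delta\ge1/\pi(S_j)$ there. Otherwise some point of $S_j$ is within $\rho$ of a node, so all of $S_j$ is within $2\rho$ of that node. As $q_a$ varies by at most $1/J$ on $S_j$, one of the node's windows satisfies $S_j\subset C\subset S_j^+$. On $S_j$ we then have
\[
1/W\le\theta_C\le4\big(e^{-\Delta}+\pi(S_j^+)\big)\le8\pi(S_j)/\eta_j .
\]
This proves Eq.~\eqref{floor}.

Let $e_0=\nu_{S_1\cap A}(g^2)$. Insert Eq.~\eqref{floor} in Eq.~\eqref{form}, and discard all moves that are not within a segment or between $S_1\cap A$ and $o$. Each pair $(x,x')$ belongs to at most four segments. Using the overlap condition for $S_1\cap A$, we obtain
\begin{equation}\label{low}
\En(g)\ge\frac1{64}\sum_j\eta_j\mathcal D_j(g)+\frac{\alpha_1\eta_1}{16}\,e_0 .
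\end{equation}
Let $s_j^2$ be the variance of $g$ under $\nu_{S_j}$. If $O\subset S_j$ has $\pi(O)\ge\alpha_j\pi(S_j)$, then $|\nu_O(g)-\nu_{S_j}(g)|\le s_j/\sqrt{\alpha_j}$ by the Cauchy--Schwarz inequality. Apply this along the sequence $S_1\cap A,\ S_1,\ S_1\cap S_2,\ S_2,\dots,S_l$, and use $\nu_{S_l}(g^2)^{1/2}\le|\nu_{S_l}(g)|+s_l$. This gives
\[
\nu_{S_l}(g^2)^{1/2}\le\sqrt{e_0}+2\sum_{j\le l}\sqrt{\tau_j\mathcal D_j(g)/\alpha_j}.
\]
The Cauchy--Schwarz inequality and Eq.~\eqref{low} now yield
\[
\nu_{S_l}(g^2)\le\Big(\frac{16}{\alpha_1\eta_1}+256\sum_j\frac{\tau_j}{\alpha_j\eta_j}\Big)\En(g),
\]
and the prefactor is at most the resistance \eqref{res}. Summing over the segments that cover $G$ gives $\pi(1_Gg^2)\le\sum_iR_i\pi(S^{(i)})\,\En(g)\le R\,\pi(G)\,\En(g)$.
\end{proof}

\subsection{Sampling of a general landscape}

\begin{proof}[Proof of Theorem~\ref{one}]
Write $\hat\pi(f)=K^{-1}\sum_kY_k$. Given the past, let $\bar Y_k$ be the mean of $Y_k$, and $p_k$ the probability that walker $k$ expires. Part (a) follows from Lemma~\ref{kac}.

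For (b), let $\iota_k$ indicate that no window is overfilled at the launch of walker $k$. When $\iota_k=1$, Lemmas~\ref{moments} and~\ref{hardy} apply. The martingale $\sum_k\iota_k(Y_k-\bar Y_k)$ therefore has second moment at most $2KR\,\pi(G)^2$. By Chebyshev's inequality, its modulus is at most $3\sqrt{2KR}\,\pi(G)$ with probability at least $8/9$.

Let $b_k$ indicate that walker $k$ expires. Then $\E[e^{-b_k}\mid\text{past}]\le\exp(-(1-e^{-1})p_k)$, so
\[
\E\exp\Big((1-e^{-1})\sum_kp_k-\nexp\Big)\le1 .
\]
Hence $\sum_kp_k\le2(\nexp+3)$ with probability at least $1-e^{-3}$. By Lemma~\ref{fill}, all $\iota_k$ equal one with probability at least $1-1/K$. These three events hold together with probability above $4/5$, and then
\[
\frac{|\hat\pi(f)-\pi(f)|}{\pi(G)}\le3\sqrt{\frac{2R}K}+\frac1K+\frac{2R(\nexp+3)\ln K}{K}.
\]
This implies Eq.~\eqref{err}, because $R\ge1$ and $K\ge100$.

For (c), suppose that no window is overfilled. Since $\Theta_C\le8\pi(\X)$, every $V_C$ is at most $H$. Since $\ln(1+z)\ge z\ln2$ on $[0,1]$, Eq.~\eqref{update} shows that each window is active at no more than $KH/\ln2$ records. A walker with a record on the frontier creates at least one node, so there are at most $MT$ frontier records. As $H>2$ and $T\le K/8$, the total number of records is at most $2KMH$. Each walker takes at most one unrecorded step, which gives the bound on the steps. Each expired walker has $T\ge K/(16\ln K)$ records, which gives the bound on $\nexp$.
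\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Apply Lemma~\ref{kac} with $f=W1_{\X\setminus\Omega}$. The expected number of records outside $\Omega$ in a run is at most $Ke^\Delta\pi(\X\setminus\Omega)\le1/K$. Nodes are more than $\rho$ apart, so each covering set holds at most one. Thus $M\le M_*$ with probability at least $1-1/K$.

Suppose that this event and the event in Theorem~\ref{one}(c) both occur. Then the run is not stopped, and $\nexp+3\le33M_*H\ln K$. By Eq.~\eqref{K}, each term on the right of Eq.~\eqref{err} is at most $\varepsilon/2$. For a given $R$-accessible pair, one run therefore meets the accuracy in (b) with probability at least $4/5-2/K\ge3/4$. For any pair, one run meets the bound in (c) with probability at least $3/4$, by Theorem~\ref{one}(a) and Markov's inequality. By Hoeffding's inequality, the median violates any one of these bounds with probability at most $e^{-\ell/8}$.

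For (a), consider the segments of all channels of resistance at most $R$. For each covering set that meets the CV image of such a segment, select one such segment. By the accuracy just proved, a selected segment is missed by all runs with probability at most $4^{-\ell}\le e^{-\ell/8}$. Every segment $S$ under consideration meets $\Omega$, because $\pi(S)\ge e^{-\Delta}$. It therefore shares a covering set with a selected segment $S'$. If $S'$ contains a record, that record is within $\rho$ of a node. The sets $\xi(S)$, $\xi(S')$ and the covering set each have diameter at most $\rho$, so $\xi(S)$ is within $4\rho$ of that node. A union bound over at most $2|\mathcal F|+N$ events completes the proof.
\end{proof}

\subsection{Sampling of the polyproline-like chain}

\begin{proof}[Proof of Proposition~\ref{chain}]
Fix an order. For the rotation of dihedral $i$ and for $t=0,\dots,m-1$, take the segment with $x_i\in\{t,t+1\}$, the earlier dihedrals in $I_1$, and the later ones in $I_0$. This gives $L=nm$. A configuration belongs to segments of at most two consecutive rotations, and to at most two segments of each.

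\emph{Visibility.} On $S^+$ we have $t-2\le x_i\le t+3$, and every other dihedral stays in $[0,4r]$ or in $[6r,10r]$. There $\chi$ is constant, so $\pi$ is a product measure. Passing from $S$ to $S^+$ multiplies the factor of dihedral $i$ by at most $1+e+e^2<12$. By monotonicity of $u$, it multiplies each other factor by at most $4$. We may take $\eta_j=1/(3\cdot4^n)$.

\emph{Overlap.} Within a rotation, consecutive segments share a fraction of at least $1/(1+e)$ of each. The two sites at the bottom of a well hold a fraction of at least $2/(r+1)$ of its weight. This bounds the overlap between consecutive rotations, and also $\pi(S_1\cap A)$. We may take $\alpha_j=1/m$.

\emph{Relaxation.} For nonincreasing probabilities $w_0,\dots,w_r$,
\[
\mathrm{Var}_w(g)\le\sum_tw_t(g_t-g_0)^2\le r\sum_tw_t\sum_{s<t}(g_{s+1}-g_s)^2\le r^2\sum_sw_{s+1}(g_{s+1}-g_s)^2 .
\]
The last sum is twice the Dirichlet form of the one-dimensional Metropolis chain. Each factor of a segment is monotone on at most $r+1$ sites, so it relaxes within $2r^2$ steps. Variance is subadditive over the factors of a product measure, and each dihedral is chosen with probability $1/n$. We may take $\tau_j=2nr^2$.

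These values give $R=O(4^nn^2m^4)$. Any two energies differ by at most $nm$. Every point therefore has weight at least $e^{-2nm}$, and $\pi(\X)\le e^{2nm}$. Thus $F(S_j)\le\Delta$ and $H\le5nm$. With $\Omega=\X$ we have $N=10^n$ and $M_*=10^nnm$. Apply Theorem~\ref{all} to the indicators of the $n2^{n-1}m$ segments. Eq.~\eqref{cost} gives $O(400^nn^6m^8\varepsilon^{-2})$ steps, times factors polynomial in $n$ and $\ln(m/(\varepsilon\delta))$.
\end{proof}

\subsection{Search for a hidden channel}

\begin{proof}[Proof of Proposition~\ref{lower}]
Take a complete binary tree of depth $k$. A vertex at depth $t$ has weight $2^{-t}$, and $A$ is the root. Attach one extra state to each leaf. All extra states have weight zero, except for the product, which has weight $2^{-k}$ and is attached to a secret leaf. The step $P$ proposes each neighbor with probability $1/3$ and applies the Metropolis rule.

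Let $\xi(x)$ be the ancestor of $x$ at depth $k_0$, or $x$ itself if it is shallower, with the tree distance and $\rho=1$. There are fewer than $2^{k_0+1}$ CV values. Let $q_1$ be the depth divided by $k+1$, and let $\Delta=k$. Since $\pi(\X)\le k+2$, we have $H=O(k)$.

The segments are the consecutive pairs on the path from the root to the product. The weights in a pair have ratio $2$ or $1$, so $\tau_j=2$ and $\alpha_j=1/3$ are valid. The pair at depths $t$ and $t+1$ has weight at least $2^{-t}$. Its surroundings span at most six levels, and lie in the subtree of its ancestor at depth $\max\{\min\{t,k_0\}-3,\,0\}$. Their weight is thus at most $48\cdot2^{-\min\{t,k_0\}}$, so $\eta=2^{k_0-k}/48$ is valid.

Choose the secret leaf uniformly at random. Couple the algorithm to its execution on the tree with no product. The two executions agree until an operation is made at the secret leaf or at its extra state. With a budget of $t$ operations and one final answer, the execution without a product involves at most $t+1$ leaves, and these are independent of the secret. The success probability is therefore at most $(t+1)2^{-k}$. Reaching $1/2$ requires $t\ge2^{k-1}-1=N/(192\eta)-1$.
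\end{proof}

\end{document}
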